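# Initial-boundary value problems with large data for integrable systems with $N\times N$ Lax pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenells extended the unified transform of Fokas to $3\times3$ Lax pairs. His results are conditional: the solution is assumed to exist, the spectral functions are assumed to be generic, and the unknown boundary values are computed by a formal series. We obtain unconditional results for the half-line Dirichlet problem for his model system, and for its $N\times N$ analog for every odd $N$. Under the natural reality condition, and for data of any size, the solution exists for all time and is given by a uniquely solvable Riemann-Hilbert problem without poles. The global relation has exactly one solution, and the perturbation series for the Neumann value is summable to that solution. Without the reality condition, the first two statements about the transform hold until the $L^2$ norm blows up, which can happen, and the series converges for small data.

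## 1. Introduction

The inverse scattering transform solves an integrable equation on the line by linear operations. A boundary complicates matters, because the Lax pair involves more boundary values than can be prescribed. The unified transform of Fokas [8] deals with this in two steps. The solution is first represented by a Riemann-Hilbert (RH) problem that depends on all boundary values. The unknown ones are then characterized by the global relation. For the cubic Schrödinger equation, whose Lax pair is $2\times2$, see [3, 9, 10].

Lenells [17] carried out both steps for a system with a $3\times3$ Lax pair. Three points were left conditional.

- The RH representation [17, Theorem 3.1] presupposes that a solution exists.
- Five spectral functions are assumed to have finitely many zeros, all simple, distinct and off the contour [17, Assumption 2.8].
- The equations derived from the global relation are assumed to have a unique solution [17, Remark 5.3]. They are solved by a series whose convergence is not examined.

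Existence is also a hypothesis in the recent half-line results for the Boussinesq equations by Charlier [5] and Charlier and Lenells [6]. The latter paper further assumes that there are no solitons.

In this paper we treat the Dirichlet problem for a family of systems with $N\times N$ Lax pairs, $N\ge3$ odd, whose first member is the system of [17]. For real data of arbitrary size and every finite time interval, we prove the following.

1. There is a unique solution, and it depends analytically on the data (Theorem 2.1).
2. For smooth compatible data, it is recovered from a uniquely solvable RH problem, with no spectral assumptions (Theorem 4.1).
3. For such data, the global relation is satisfied by exactly one Neumann value (Theorem 5.1).
4. The Neumann value is the Mittag-Leffler sum of its perturbation series (Theorem 5.2).

To our knowledge these results are new already for $N=3$.

### 1.1. The transition from $3\times3$ to $N\times N$ Lax pairs

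The nonlinearity is quadratic and contains a derivative. On the line, Grünrock [12] proved global well-posedness in $L^2$ for the real case $N=3$. Hirayama [15] did so for a three-component system under a nonresonance condition on the dispersion coefficients. We observe that the addition formula for the cotangent gives this condition for every interaction in our systems. Estimate (2.4) below is therefore of the type proved in [15]. The Dirichlet data add a first-order term with a discontinuous coefficient, which requires the further estimate (2.5).

On the spectral side, one Jost column and its cofactor analog carry all the information when $N=3$, but not when $N>3$. We formulate the global relation for cosets of a triangular group instead. The eigenfunctions for large $k$ are constructed in the classical way, see [1, 7]. Poles are avoided by cutting out a disk, an idea of Zhou [18]. The uniqueness proof compares two eigenfunctions, in the spirit of the local Borg-Marchenko theorem [2].

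### 1.2. Organization of the paper

Section 2 constructs the solution. Section 3 contains the spectral analysis, and Section 4 the RH problem. Section 5 determines the unknown boundary value, and Section 6 concludes. Appendix A compares our definitions with those of [17]. Appendix B proves the bilinear estimates.

### 1.3. The main example

Let $N\geq3$ be odd, $\omega=e^{2\pi\mathrm i/N}$ and $c_m=\cot(\pi m/N)$. Vectors $u\in\mathbb C^{N-1}$ are indexed by the nonzero residues $m$ modulo $N$, and we set $u_0=0$. Put
$$\mathsf C=\operatorname{diag}(c_m),\qquad B(u,v)_m=\sum_{a+b=m}u_av_b\quad(m\ne0).$$
Since $N$ is odd, $\mathsf C$ is invertible. We consider
$$q_t=\mathrm i\mathsf Cq_{xx}-\partial_xB(q,q),\qquad q(x,0)=f(x),\quad q(0,t)=g(t),\qquad x,t>0,\tag{1.1}$$
and write $h(t)=q_x(0,t)$. The equation is the $\mathbb Z_N$-symmetric derivative Schrödinger system of Mikhailov and Gerdjikov [4, 11].

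We call $u$ *real* if $u_{-m}=\overline{u_m}$ for all $m$. For $N=3$ and $(q_1,q_2)=(q,r)$, (1.1) is the system of [17]. Its real solutions are those with $r=\bar q$, and they solve
$$\mathrm iq_t+\tfrac1{\sqrt3}q_{xx}+2\mathrm i\bar q\bar q_x=0 .$$

Let $\operatorname{circ}(u)$ be the $N\times N$ matrix with entries $u_{j-i}$. Let $J=\operatorname{diag}(J_1,\dots,J_N)$ with $J_j=\omega^{1-j}$, and
$$\mathcal L=kJ=\operatorname{diag}(l_j),\qquad\mathcal Z=-k^2J^2=\operatorname{diag}(z_j).$$
The Lax pair is
$$\mu_x-[\mathcal L,\mu]=Q\mu,\qquad\mu_t-[\mathcal Z,\mu]=V\mu,\tag{1.2}$$
where $Q=\operatorname{circ}(q)$, $V=kV^1+V^0$, and
$$V^1=-(JQ+QJ),\qquad V^0=\operatorname{circ}\big(\mathrm i\mathsf Cq_x-B(q,q)\big).$$
Indeed, circulant matrices commute, so compatibility amounts to
$$[J,V^1]=[Q,J^2],\qquad JQ_x+Q_xJ+[J,V^0+Q^2]=0,\qquad Q_t=V^0_x.$$
The first equation is immediate and the third is (1.1). The second follows from $J_i+J_j=-\mathrm ic_{j-i}(J_i-J_j)$ for $i\ne j$. This identity also gives
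$$z_i-z_j=\mathrm ic_{j-i}(l_i-l_j)^2,\qquad i\ne j.\tag{1.3}$$
As usual, $e^{\hat{\mathcal L}x}A=e^{\mathcal Lx}Ae^{-\mathcal Lx}$, and likewise for $\mathcal Z$.

## 2. The Dirichlet problem

A *solution on $[0,T]$* is a function
$$q\in C([0,T];H^2(\mathbb R_+))\cap C^1([0,T];L^2(\mathbb R_+))$$
that satisfies (1.1). It is a *Schwartz solution* if it is smooth and all its derivatives decay rapidly in $x$, uniformly in $t$.

We call the data *smooth and compatible* if $f\in\mathcal S([0,\infty))$, $g\in C^\infty$, and $g^{(n)}(0)=f^{[n]}(0)$ for all $n\ge0$. Here $f^{[n]}$ is the value of $\partial_t^nq$ at $t=0$, computed formally from the equation.

**Theorem 2.1.** *Let $f\in H^2(\mathbb R_+)$ and $g\in C^2([0,\infty))$ satisfy $f(0)=g(0)$.*

*(a) There is $T_*\in(0,\infty]$ such that (1.1) has a unique solution on $[0,T]$ for every $T<T_*$. If $T_*<\infty$, then $\|q(t)\|_{L^2}\to\infty$ as $t\uparrow T_*$.*

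*(b) If $f$ and $g$ are real, then $T_*=\infty$.*

*(c) The data that admit a solution on $[0,T]$ form an open subset of $\{(f,g)\in H^2\times C^2([0,T]):f(0)=g(0)\}$. On this set, $(f,g)\mapsto q\in C([0,T];H^2)$ is holomorphic.*

*(d) If the data are smooth and compatible, then $q$ is a Schwartz solution on $[0,T]$ for every $T<T_*$.*

### 2.1. Odd reflection

Fix a real-valued $\chi\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. For $x>0$ put
$$G=\chi(x)g(t),\qquad v=q-G,\qquad F=\mathrm i\mathsf CG_{xx}-G_t-\partial_xB(G,G).$$
Extend $f,\chi,G,v,F$ as odd functions of $x$. Then $G$ jumps at $x=0$. However, $B(G,v)\in H^1(\mathbb R)$ whenever $v\in H^1(\mathbb R)$ is odd. Hence $q$ is a solution if and only if $v$ is an odd solution in $C_tH^2(\mathbb R)\cap C^1_tL^2(\mathbb R)$ of
$$v_t=\mathrm i\mathsf Cv_{xx}+F-\partial_xB(v+2G,v),\qquad v|_{t=0}=f-\chi g(0).\tag{2.1}$$

### 2.2. Function spaces

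Let $\mathcal I=[t_0,t_0+\tau]$ with $\tau\le1$, and put
$$U(t)=e^{\mathrm it\mathsf C\partial_x^2},\qquad\mathcal Dw(t)=\int_{t_0}^tU(t-s)w(s)\,ds.$$
Let $P_1$ be the Fourier projection onto $|\xi|\le1$. For $K=2,4,\dots$, let $P_K$ be the projection onto $K/2<|\xi|\le K$. For $u:\mathcal I\to L^2(\mathbb R)$ define
$$\|u\|_{\mathcal V}=\sup_t\|u(t)\|_{L^2}+\sup\Big(\sum_n\|U(-s_n)u(s_n)-U(-s_{n-1})u(s_{n-1})\|_{L^2}^2\Big)^{1/2},$$
where the second supremum is over finite increasing sequences in $\mathcal I$. Let $\mathcal X$ be the Banach space of $u\in C(\mathcal I;L^2)$ with
$$\|u\|_{\mathcal X}^2=\sum_K\|P_Ku\|_{\mathcal V}^2<\infty.\tag{2.2}$$
Orthogonality and Minkowski's inequality give
$$\|u\|_{\mathcal V}\le2\|u\|_{\mathcal X},\qquad\|U(t-t_0)\varphi\|_{\mathcal X}=\|\varphi\|_{L^2},\qquad\|\mathcal Dw\|_{\mathcal X}\le2\|w\|_{L^1_tL^2_x}.\tag{2.3}$$

**Lemma 2.2.** *For $u,v\in\mathcal X$ and $\gamma\in C^1(\mathcal I;\mathbb C^{N-1})$,*
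$$\|\mathcal D\partial_xB(u,v)\|_{\mathcal X}\lesssim\tau^{1/4}\|u\|_{\mathcal X}\|v\|_{\mathcal X},\tag{2.4}$$
$$\|\mathcal D\partial_xB(\chi\gamma,v)\|_{\mathcal X}\lesssim\tau^{1/4}\|\gamma\|_{C^1}\|v\|_{\mathcal X}.\tag{2.5}$$
*The constants depend only on $N$ and $\chi$.*

The proof is given in Appendix B.

### 2.3. Proof of Theorem 2.1

*(a)* We solve (2.1) on $\mathcal I$ with $v(t_0)=\varphi$, where $\varphi\in H^2(\mathbb R)$ is odd and $\|\varphi\|_{L^2}+\|g\|_{C^1(\mathcal I)}\le\rho$. Put
$$\mathcal Kv=U(t-t_0)\varphi+\mathcal D\big[F-\partial_xB(v+2G,v)\big],\qquad\Lambda_vw=-2\mathcal D\partial_xB(v+G,w).$$
By Lemma 2.2 there is $\tau(\rho)>0$ with two properties for $\tau\le\tau(\rho)$. First, $\mathcal K$ preserves the ball of odd functions with $\|v\|_{\mathcal X}\le\rho+1$. Second, $\|\Lambda_v\|\le\frac12$ on this ball. Since
$$\mathcal Kv-\mathcal K\tilde v=\Lambda_{(v+\tilde v)/2}(v-\tilde v),\tag{2.6}$$
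the iterates $v^n=\mathcal K^n[U(t-t_0)\varphi]$ converge at rate $2^{-n}$ to a fixed point $v$.

We show that $v$ is a solution on the whole of $\mathcal I$. Suppose $v^n_t\in\mathcal X$, which is true for $n=0$. Then the nonlinearity lies in $C^1(\mathcal I;H^{-2})$, and differentiation gives
$$v^{n+1}_t=U(t-t_0)\varphi^*+\mathcal D\big[F_t-2\partial_xB(G_t,v^n)\big]+\Lambda_{v^n}v^n_t.\tag{2.7}$$
Here $\varphi^*\in L^2$ is the right-hand side of the equation in (2.1), evaluated at $t=t_0$ and $v=\varphi$. By Lemma 2.2, the sequence $v_t^n$ is bounded in $\mathcal X$ and
$$\|v_t^{n+1}-v_t^n\|_{\mathcal X}\le\tfrac12\|v_t^n-v_t^{n-1}\|_{\mathcal X}+O(2^{-n}).$$
Thus $v^n_t\to v_t$ in $\mathcal X$. Now write the equation as
$$v=(1-\partial_x^2)^{-1}\Big[v+\mathrm i\mathsf C^{-1}\big(v_t-F+\partial_xB(v+2G,v)\big)\Big].\tag{2.8}$$
We apply (2.8) three times, with continuity in $t$ at each stage.

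- Since $B(v+2G,v)\in L^1\subset H^{-3/4}$, we get $v\in H^{1/4}\subset L^4$.
- Then $B(v+2G,v)\in L^2$, so $v\in H^1$.
- Since $v$ is odd, $B(v+2G,v)\in H^1$, so $v\in H^2$.

Every solution belongs to $\mathcal X$ by (2.3), so (2.6) on short intervals gives uniqueness. The step $\tau(\rho)$ depends on $\varphi$ only through its $L^2$ norm, which gives the blow-up criterion.

*(b)* The map $q_m\mapsto\overline{q_{-m}}$ preserves the equation. By uniqueness, $v$ is real. The trilinear form $\beta(u,v,w)=\sum_{a+b+c=0}u_av_bw_c$ is symmetric, and $\bar v\cdot B(u,w)=\beta(v,u,w)$. For $x>0$ it follows that
$$\bar v\cdot\partial_xB(v+2G,v)=\partial_x\big[\tfrac23\beta(v,v,v)+\beta(v,v,G)\big]+\beta(v,v,G_x).$$
Since $v(0,t)=0$,
$$\frac12\frac d{dt}\int_0^\infty|v|^2dx=\operatorname{Re}\int_0^\infty\big(\bar v\cdot F-\beta(v,v,G_x)\big)dx\lesssim\|F\|_{L^2}\|v\|_{L^2}+|g|\,\|v\|_{L^2}^2.$$
Gronwall's inequality and (a) give $T_*=\infty$.

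*(c)* The iterates $(v^n,v_t^n)$ are continuous polynomials in $(\varphi,g)\in H^2\times C^2$. They converge uniformly on bounded sets of data that obey the bound $\rho$. So $(v,v_t)$ depends holomorphically on the data. The three applications of (2.8) involve only bounded linear and bilinear maps, so $v\in C(\mathcal I;H^2)$ is holomorphic too.

Given a solution on $[0,T]$, choose $\rho>\sup_t\|v\|_{L^2}+\|g\|_{C^1}$. Composing finitely many local solution maps gives a holomorphic solution map near its data.

*(d)* Write $w_n=\partial_t^nv$. We work successively on the intervals $\mathcal I$ above, and on each we use induction on $n$. Suppose that $w_0,\dots,w_n\in\mathcal X$ and $w_0,\dots,w_{n-1}\in C(\mathcal I;H^2)$. This holds for $n=1$. Differentiating (2.1) gives
$$w_n=U(t-t_0)w_n(t_0)+\mathcal DR_n+\Lambda_vw_n.$$
Here $R_n$ is a linear combination of $\partial_t^nF$ and of terms $\partial_xB(w_a,w_b)$ and $\partial_xB(\partial_t^pG,w_b)$ with $a,b<n$. In particular, $R_n\in C(\mathcal I;L^2)$ and $\mathcal D\partial_tR_n\in\mathcal X$.

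Moreover, $w_n(t_0)\in H^2(\mathbb R)$. For $t_0=0$ it is the odd extension of $f^{[n]}-\chi g^{(n)}(0)$, which vanishes at $x=0$. For $t_0>0$ the claim comes from the preceding interval. The arguments (2.7) and (2.8) now apply to this linear equation. They give $w_{n+1}\in\mathcal X$ and $w_n\in C(\mathcal I;H^2)$.

Hence $q\in C^\infty([0,T];H^2(\mathbb R_+))$. Solving (1.1) for $q_{xx}$ then gives $q\in C^\infty([0,T];H^s(\mathbb R_+))$ for every $s$.

It remains to prove decay. Suppose that $(1+x)^pq\in L^\infty_tL^2_x$, which holds for $p=0$. Interpolation with the $H^s$ bounds on dyadic intervals gives $(1+x)^{p'}\partial_x^jq\in L^\infty_tL^2_x$ for all $j$ and all $p'<p$. For $0<\varepsilon<1$, the bounded weight $\varrho=\big(\frac{1+x}{1+\varepsilon x}\big)^{p+1/2}$ satisfies $|\varrho'|\lesssim(1+x)^{p-1/2}$. Uniformly in $\varepsilon$, (1.1) gives
$$\frac d{dt}\|\varrho q\|_{L^2}^2\lesssim1+\|\varrho'q_x\|_{L^2}^2+\|\varrho q\|_{L^2}^2.$$
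Applying Gronwall's inequality and letting $\varepsilon\to0$, we may replace $p$ by $p+\frac12$. Thus all $x$-derivatives decay rapidly, and by (1.1) so do all other derivatives. $\square$

**Remark 2.3.** Reality cannot be dropped in (b). Let $N=3$, $\kappa=\mathrm i-1$, and
$$\zeta=e^{\kappa(x-1)+2(t-1)/\sqrt3},\qquad q_1=\frac{\mathrm i\sqrt3\,\kappa\,\zeta}{1-\zeta^3},\qquad q_2=-\frac{\mathrm i\sqrt3\,\kappa\,\zeta^2}{1-\zeta^3}.$$
Substitution gives $q_t=\frac{\mathrm i\kappa}{\sqrt3}q_x$ and $\mathrm i\mathsf Cq_x-B(q,q)=\frac{\mathrm i\kappa}{\sqrt3}q$, so $q$ solves the equation. Its poles in $x\ge0$ are at $(x,t)=(1+2\pi n/3,\,1+\pi n/\sqrt3)$, $n=0,1,\dots$. The data are smooth and compatible, $g$ is bounded on $[0,\infty)$, and $T_*=1$.

## 3. Spectral analysis

In this section, $f\in\mathcal S([0,\infty))$ and $g,h\in C^\infty([0,T])$ are complex vectors. They are not assumed to come from a solution unless we say so. The *initial equation* is the first equation of (1.2) with $q=f$. The *boundary equation* is the second equation of (1.2) with $(q,q_x)=(g,h)$.

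### 3.1. The sectors

Let
$$D_n=\Big\{\frac{(n-1)\pi}{2N}<\arg k<\frac{n\pi}{2N}\Big\},\qquad n=1,\dots,4N.$$
For $i\ne j$ we have $\arg(J_i-J_j)\in\frac\pi2+\frac\pi N\mathbb Z$. By (1.3), neither $\operatorname{Re}(l_i-l_j)$ nor $\operatorname{Re}(z_i-z_j)$ vanishes in $D_n$. The following notation depends on $n$.

- We write $i\prec j$ if $\operatorname{Re}l_i<\operatorname{Re}l_j$ in $D_n$.
- We put $t_{ij}=T$ if $\operatorname{Re}z_i>\operatorname{Re}z_j$ in $D_n$, and $t_{ij}=0$ otherwise.
- $\mathcal N$ is the group of matrices with unit diagonal whose other entries $(i,j)$ vanish unless $i\prec j$.
- $\mathcal B$ is the group of invertible matrices whose entries $(i,j)$ vanish for $i\prec j$.

The choice of $t_{ij}$ ensures that
$$|e^{(z_i-z_j)(t-t_{ij})}|\le1,\qquad0\le t\le T,\quad k\in\bar D_n.\tag{3.1}$$
Both groups are invariant under conjugation by diagonal matrices, and $\mathcal B\cap\mathcal N=\{I\}$. By Gaussian elimination, every matrix near $I$ is uniquely a product $AE$ with $A\in\mathcal B$ and $E\in\mathcal N$. The factors depend analytically on the matrix.

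### 3.2. The eigenfunctions

**Lemma 3.1.** *For large $k\in\bar D_n$, the initial and boundary equations have solutions*
$$X(x,k)=I+\frac{X_1(x)}k+O(k^{-2}),\qquad Y(t,k)=I+\frac{Y_1(t)}k+O(k^{-2}),$$
*respectively, which are continuous in $k$ and analytic for $k\in D_n$. The estimates are uniform in $x$, in $t$, and for $f$ in bounded subsets of $\mathcal S$. The coefficients do not depend on $n$, and*
$$[J,X_1]=-\operatorname{circ}(f),\qquad[J,Y_1]=-\operatorname{circ}(g).\tag{3.2}$$
*Moreover, $\det X=1$, and $X\to I$ as $x\to\infty$ for $k\in D_n$.*

*Proof.* We solve $[J,X_{p+1}]=X_p'-QX_p$ for $p=0,1$, with $X_0=I$. The case $p=0$ is (3.2). The case $p=1$ determines the diagonal of $X_1$, by integration from $\infty$, and an off-diagonal matrix $X_2$.

Set $X=(I+X_1/k+X_2/k^2)\tilde X$. Then $\tilde X_x=[\mathcal L,\tilde X]+W\tilde X$ with $\|W\|_{L^1}=O(k^{-2})$. Consider
$$\tilde X_{ij}(x)=\delta_{ij}+\int_{x_{ij}}^xe^{(l_i-l_j)(x-y)}(W\tilde X)_{ij}(y)\,dy,$$
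where $x_{ij}=0$ if $i\prec j$ and $x_{ij}=\infty$ otherwise. The exponentials have modulus at most one, so the Neumann series converges for large $k$ and gives $\tilde X=I+O(k^{-2})$. The limit at infinity follows by dominated convergence. Since $\operatorname{tr}Q=0$, we get $\det X=1$.

For $Y$, we put $Y_{-1}=0$, $Y_0=I$ and solve
$$Y_p'+[J^2,Y_{p+2}]=V^1Y_{p+1}+V^0Y_p,\qquad p=-1,0,1.$$
The entries of $J^2$ are distinct because $N$ is odd. The case $p=-1$ is (3.2). For $p=0$, the diagonal part reads $\sum_m\mathrm ic_mg_mg_{-m}=0$, which holds because $c_{-m}=-c_m$. The remaining part defines an off-diagonal $Y_2$, which is affine in the diagonal of $Y_1$. For $p=1$, the diagonal part is a linear ODE for the diagonal of $Y_1$, and the remaining part defines an off-diagonal $Y_3$.

The sum $\sum_{p=0}^3Y_pk^{-p}$ solves the boundary equation up to $O(k^{-2})$. We correct it as before, integrating from $t_{ij}$ and using (3.1). $\square$

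The spectral function of the initial data is $s_n(k)=X(0,k)$. For $k\in D_n$, the solutions of the initial equation that tend to $I$ are exactly
$$Xe^{\hat{\mathcal L}x}E,\qquad E\in\mathcal N.\tag{3.3}$$
So the coset $s_n\mathcal N$ does not depend on the choices made above.

The spectral function of the boundary values is the entire function $\Phi(t,k)$ defined by
$$\Phi_t=(\mathcal Z+V)\Phi,\qquad\Phi(0,k)=I,$$
with $V$ as in the boundary equation. The solution of that equation with initial value $A$ is $\Phi Ae^{-\mathcal Zt}$.

### 3.3. The global relation

We say that $(g,h)$ *satisfies the global relation* if $g(0)=f(0)$ and, for every $n$,
$$\Phi(T,k)\,s_n(k)\,e^{-\mathcal ZT}\in\big(I+O(1/k)\big)\,\mathcal N,\qquad k\to\infty,\quad k\in\bar D_n.\tag{3.4}$$

**Lemma 3.2.** *Let $q$ be a Schwartz solution on $[0,T]$ with initial and boundary values $f,g,h$. Let $X(x,t,k)$ be given by Lemma 3.1 for $q(\cdot,t)$. Then, for large $k\in\bar D_n$,*
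$$\Phi(t,k)s_n(k)e^{-\mathcal Zt}\in X(0,t,k)\,\mathcal N.$$
*In particular, (3.4) holds.*

*Proof.* Let $k\in D_n$, and let $\mu$ solve both equations in (1.2) with $\mu(0,0)=s_n$. Then $\mu(x,0)=X(x,0,k)\to I$ as $x\to\infty$. Also $V\to0$, uniformly in $t$. The second equation therefore gives $\mu(x,t)\to I$ for each $t$. Now apply (3.3) at time $t$ and set $x=0$. The relation extends to $\bar D_n$ by continuity. $\square$

The next lemma is the only way in which we use (3.4).

**Lemma 3.3.** *Suppose that $(g,h)$ satisfies the global relation. For large $k\in\bar D_n$, the boundary equation has a solution $\Upsilon$ with*
$$\Upsilon(0,k)\in s_n\mathcal N,\qquad\Upsilon(t,k)=I+\frac{\Upsilon_1(t)}k+O\big(|k|^{-2+t/T}\big),\tag{3.5}$$
*uniformly for $t\in[0,T]$. The smooth function $\Upsilon_1$ does not depend on $n$, and $[J,\Upsilon_1]=-\operatorname{circ}(g)$.*

*Proof.* Since $f(0)=g(0)$, the matrix $d=X_1(0)-Y_1(0)$ is diagonal. Hence
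$$Y(0,k)^{-1}s_n=AE,\qquad A=I+d/k+O(k^{-2})\in\mathcal B,\quad E\in\mathcal N.$$
Put $\Upsilon=Ye^{\hat{\mathcal Z}t}A$. This solves the boundary equation, and $\Upsilon(0,k)=s_nE^{-1}$.

By (3.4), $\Upsilon(T,k)$ lies in $(I+O(1/k))\mathcal N$. Then so does $e^{\hat{\mathcal Z}T}A$. This matrix also lies in $\mathcal B$, so uniqueness of the factorization gives $e^{\hat{\mathcal Z}T}A=I+O(1/k)$. For $i\neq j$ it follows that
$$|e^{(z_i-z_j)t}A_{ij}|=|A_{ij}|^{1-t/T}\,|e^{(z_i-z_j)T}A_{ij}|^{t/T}\lesssim|k|^{-2+t/T}.$$
This proves (3.5) with $\Upsilon_1=Y_1+d$. $\square$

### 3.4. A matrix factorization problem

We define $S_n(k)$ by the conditions
$$S_n\in s_n\mathcal N,\qquad\big(\Phi(t_{ij},k)S_n\big)_{ij}=0\quad\text{for all }i\prec j.\tag{3.6}$$
For each column $[S_n]_j$ this is a square linear system. Introduce the matrix and the vector
$$\Xi_j=\Big(\big(\Phi(t_{ij},k)s_n\big)_{ia}\Big)_{i,a\prec j},\qquad b_j=\Big(\big(\Phi(t_{ij},k)s_n\big)_{ij}\Big)_{i\prec j}.$$
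Wherever $\Xi_j$ is invertible, the solution is
$$[S_n]_j=[s_n]_j-\sum_{a\prec j}\big(\Xi_j^{-1}b_j\big)_a[s_n]_a.\tag{3.7}$$

**Proposition 3.4.** *Suppose that $(g,h)$ satisfies the global relation. For large $k\in\bar D_n$, all the $\Xi_j$ are invertible, and $\Phi(t,k)S_ne^{-\mathcal Zt}=I+O(1/k)$ uniformly on $[0,T]$.*

*Proof.* Write the unknown as $S_n=\Upsilon(0,k)E$ with $E\in\mathcal N$. Then $\Phi S_ne^{-\mathcal Zt}=\Upsilon e^{\hat{\mathcal Z}t}E$. Fix $j$ and put $y_a=e^{(z_a-z_j)t_{aj}}E_{aj}$ for $a\prec j$. The conditions (3.6) become
$$\sum_{a\prec j}\Upsilon_{ia}(t_{ij},k)\,e^{(z_a-z_j)(t_{ij}-t_{aj})}\,y_a=-\Upsilon_{ij}(t_{ij},k),\qquad i\prec j.$$
By (3.1) and (3.5), this system has matrix $I+O(1/k)$ and right-hand side $O(1/k)$. So (3.6) is uniquely solvable, which means that the $\Xi_j$ are invertible. Moreover $y=O(1/k)$, and (3.1) gives $e^{\hat{\mathcal Z}t}E=I+O(1/k)$. $\square$

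## 4. The Riemann-Hilbert problem

**Theorem 4.1.** *Let $f,g$ be smooth and compatible, and let $T<T_*$. For real data, $T$ is thus arbitrary. Let $h$ be the Neumann value of the solution.*

*There is $R>0$ such that every $s_n$ is defined and every $\Xi_j$ is invertible for $k\in\bar D_n$, $|k|\ge R$. For any such $R$, put*
$$\Omega_0=\{|k|<R\},\qquad\Omega_n=D_n\cap\{|k|>R\},\qquad S_0=I,$$
*and define $S_1,\dots,S_{4N}$ by (3.7). Then, for each $x\ge0$ and $t\in[0,T]$, the following RH problem has a unique solution $M(x,t,k)$.*

- *The restriction $M_n$ of $M$ to $\Omega_n$ is analytic and extends continuously to $\bar\Omega_n$.*
- *$M_n=M_m\,e^{\hat{\mathcal L}x+\hat{\mathcal Z}t}(S_m^{-1}S_n)$ on $\bar\Omega_m\cap\bar\Omega_n$.*
- *$M=I+O(1/k)$ as $k\to\infty$.*

*For $x>0$ and $i\ne j$, the solution of (1.1) is given by*
$$q_{j-i}(x,t)=(J_j-J_i)\lim_{k\to\infty}kM_{ij}(x,t,k),\tag{4.1}$$
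*where the limit is taken along any ray inside one of the $D_n$.*

*Proof.* Theorem 2.1 provides a Schwartz solution. Lemma 3.2 and Proposition 3.4 then provide $R$.

Let $\mu$ solve (1.2) with $\mu(0,0,k)=I$. It is entire in $k$ and has determinant one. Define
$$M_n=\mu\,e^{\hat{\mathcal L}x+\hat{\mathcal Z}t}S_n.$$
The first two conditions hold, and $\det M_n=1$.

Let $n\ge1$ and let $k$ be large. The matrix $M_n(0,t,k)=\Phi S_ne^{-\mathcal Zt}$ equals $I+O(1/k)$ by Proposition 3.4. It lies in $X(0,t,k)\mathcal N$ by Lemma 3.2. Consequently
$$M_n(x,t,k)=X(x,t,k)\,e^{\hat{\mathcal L}x}E(t,k),\qquad E=I+O(1/k)\in\mathcal N.$$
The exponentials that occur here are bounded on $\bar D_n$, which gives the third condition. For $x>0$ they decay exponentially along interior rays, so (4.1) follows from (3.2).

If $\tilde M$ is another solution, then $\tilde MM^{-1}$ is continuous across the contour and tends to $I$. It equals $I$ by the theorems of Morera and Liouville. $\square$

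## 5. Non-linearizable boundary conditions

The jump matrices depend on $h$, which is not prescribed. We now determine $h$ from $f$ and $g$ in two ways.

### 5.1. The Dirichlet and Neumann problems

**Theorem 5.1.** *Let $f\in\mathcal S([0,\infty))$, and let the smooth pairs $(g,h)$ and $(\tilde g,\tilde h)$ both satisfy the global relation on $[0,T]$. If $g=\tilde g$ or $h=\tilde h$, then the pairs coincide.*

*In particular, for smooth compatible data $f,g$ and $T<T_*$, exactly one $h\in C^\infty([0,T])$ satisfies (3.4), namely $h=q_x(0,\cdot)$. For real data this holds for every $T$.*

*Proof.* The second assertion follows from the first, Theorem 2.1 and Lemma 3.2. To prove the first, write the difference of the coefficients of the two boundary equations as
$$\tilde V-V=k^p\big(\Delta(t)+\Delta_1(t)/k\big).$$

- If $g=\tilde g$, take $p=0$, $\Delta=\operatorname{circ}(\mathrm i\mathsf C(\tilde h-h))$ and $\Delta_1=0$.
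- If $h=\tilde h$, take $p=1$ and $\Delta_{ij}=-(J_i+J_j)(\tilde g-g)_{j-i}$. Since $J_i+J_j\ne0$, we have $|\Delta_1|\lesssim|\tilde g-g|\lesssim|\Delta|$.

In both cases $\Delta$ has zero diagonal, and it suffices to show that $\Delta=0$.

Fix $T'\in(0,T)$ and put $\eta=1-T'/T$. Let $\Upsilon,\tilde\Upsilon$ be given by Lemma 3.3, and set $\Theta=\Upsilon^{-1}\tilde\Upsilon$. Then
$$\Theta_t-[\mathcal Z,\Theta]=\Upsilon^{-1}(\tilde V-V)\tilde\Upsilon,\qquad\Theta(0,k)\in\mathcal N.$$

Fix $i\neq j$, and let $\operatorname{Re}\lambda=\sigma$ with $\sigma>0$ large. By (1.3), the equation $z_i-z_j=\lambda$ has exactly one root $k$ with $\operatorname{Re}(l_i-l_j)>0$, and $|k|$ is a constant multiple of $|\lambda|^{1/2}$. Choose $n$ with $k\in\bar D_n$. Then $j\prec i$, so $\Theta_{ij}(0,k)=0$. Integration gives
$$\int_0^{T'}e^{-\lambda t}\Big(\Upsilon^{-1}(\Delta+\Delta_1/k)\tilde\Upsilon\Big)_{ij}dt=k^{-p}e^{-\lambda T'}\Theta_{ij}(T',k).\tag{5.1}$$

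The right-hand side is $O(|k|^{-1-\eta}e^{-\sigma T'})$. For $p=1$ this is clear from (3.5). For $p=0$ it holds because $\Upsilon_1$ and $\tilde\Upsilon_1$ have the same off-diagonal part.

By (3.5), the matrix on the left-hand side equals
$$\Delta+\Delta_2/k+O(|k|^{-1-\eta}|\Delta|),\qquad\Delta_2=\Delta_1+\Delta\tilde\Upsilon_1-\Upsilon_1\Delta.$$
The function $\Delta_2$ does not depend on $k$ or $n$, and $|\Delta_2|\lesssim|\Delta|$.

Put $a(\sigma)=\|e^{-\sigma t}\Delta\|_{L^2(0,T')}$. Equation (5.1) now yields
$$\Big|\int_0^{T'}e^{-\lambda t}\Delta_{ij}\,dt\Big|\lesssim\sigma^{-1/2}\Big|\int_0^{T'}e^{-\lambda t}(\Delta_2)_{ij}\,dt\Big|+|\lambda|^{-(1+\eta)/2}\big(a(\sigma)+e^{-\sigma T'}\big).$$
Take $L^2$ norms on the line $\operatorname{Re}\lambda=\sigma$, apply Plancherel's theorem, and sum over $i\ne j$. This gives
$$a(\sigma)\lesssim\sigma^{-1/2}a(\sigma)+\sigma^{-\eta/2}\big(a(\sigma)+e^{-\sigma T'}\big).$$
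Hence $\|e^{\sigma(T'-t)}\Delta\|_{L^2(0,T')}$ stays bounded as $\sigma\to\infty$. This forces $\Delta=0$ on $[0,T']$, and $T'<T$ was arbitrary. $\square$

### 5.2. Effective characterizations

In [10, 17], effectiveness means in particular that the coefficients of a formal expansion in the amplitude can be computed recursively. We show that the coefficients determine $h$ for real data of every amplitude.

Let $q^{(1)}$ solve $q_t=\mathrm i\mathsf Cq_{xx}$ on the half-line with initial value $f$ and Dirichlet value $g$. For $n\ge2$ put
$$q^{(n)}(t)=-\sum_{a=1}^{n-1}\int_0^tU(t-s)\,\partial_xB\big(q^{(a)},q^{(n-a)}\big)(s)\,ds,\tag{5.2}$$
where each $q^{(a)}$ is extended as an odd function. Let $h^{(n)}(t)=\partial_xq^{(n)}(0+,t)$. The superscripts here are labels, not derivatives. Each coefficient is obtained from the data by finitely many quadratures.

**Theorem 5.2.** *Let $f,g$ be as in Theorem 2.1, and let $T<\infty$.*

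*(a) For all sufficiently small $\epsilon\in\mathbb C$, the problem with data $(\epsilon f,\epsilon g)$ has the solution $\sum_n\epsilon^nq^{(n)}$ on $[0,T]$. Its Neumann value is $\sum_n\epsilon^nh^{(n)}$.*

*(b) If $f$ and $g$ are real, of any size, then*
$$q=\lim_{\delta\downarrow0}\sum_{n=1}^\infty\frac{q^{(n)}}{\Gamma(1+\delta n)},\qquad h=\lim_{\delta\downarrow0}\sum_{n=1}^\infty\frac{h^{(n)}}{\Gamma(1+\delta n)}.\tag{5.3}$$

*The series converge absolutely and the limits exist, in $C([0,T];H^2)$ for $q$ and in $C([0,T])$ for $h$.*

*Proof.* Let $q^\epsilon$ be the solution with data $(\epsilon f,\epsilon g)$. By Theorem 2.1(c), it is holomorphic in $\epsilon$ on an open set $\mathcal O$ containing $0$. By (1.1), so is $q^\epsilon_t\in C([0,T];L^2)$. Comparing powers of $\epsilon$ in (1.1) shows that the Taylor coefficients at $0$ are the $q^{(n)}$. The trace $u\mapsto u_x(0)$ is bounded on $H^2(\mathbb R_+)$, so (a) follows.

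For real data, Theorem 2.1(b) gives $[0,1]\subset\mathcal O$. We use Mittag-Leffler's theorem [14, §§4.11, 8.10]: as $\delta\downarrow0$, the entire functions $E_\delta(z)=\sum_{n\ge0}z^n/\Gamma(1+\delta n)$ converge to $(1-z)^{-1}$, uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$.

Integrate over the boundary of a thin rectangle in $\mathcal O$ that surrounds $[0,1]$. On this contour $1/\epsilon\notin[1,\infty)$, so
$$\sum_{n\ge1}\frac{q^{(n)}}{\Gamma(1+\delta n)}=\frac1{2\pi\mathrm i}\oint q^\epsilon E_\delta(1/\epsilon)\frac{d\epsilon}\epsilon\longrightarrow\frac1{2\pi\mathrm i}\oint\frac{q^\epsilon\,d\epsilon}{\epsilon-1}=q.$$
The series converges absolutely because $\|q^{(n)}\|$ grows at most geometrically. Taking the trace gives the formula for $h$. $\square$

## 6. Conclusions

For real, smooth and compatible data of any size, both steps of the unified transform for (1.1) can be completed on every finite time interval. Formula (5.3) gives the only Neumann value allowed by the global relation. Formula (3.7) then gives the jump matrices, and (4.1) gives the solution. For complex data, Theorems 4.1 and 5.1 apply up to the blow-up time, which may be finite.

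We have not treated $T=\infty$ or even $N$, for which $c_{N/2}=0$. For the Neumann problem we have proved uniqueness in the global relation, but not existence. Theorem 5.1 concerns the global relation itself; we make no claim about the particular integral equations derived from it in [17, Theorem 5.2].

## Appendix A. Comparison with the case of $3\times3$ Lax pairs

For $N=3$, the $D_n$ are the twelve sectors of [17]. Conditions (3.6) are the normalizations of the eigenfunctions $M_n$ of that paper, with $t_{ij}=T$ and $t_{ij}=0$ corresponding to its contours $\gamma_1$ and $\gamma_2$. So (3.7) extends [17, Proposition 2.6]. Any poles lie inside $\Omega_0$, where we use an entire eigenfunction instead.

In $D_1$ we have $3\prec2\prec1$, so $\mathcal N$ is lower triangular and $\mathcal B$ is upper triangular. Let $P$ be the left-hand side of (3.4). Since $\det P=1$, its factor in $\mathcal B$ is determined by the third column of $P$ and the first row of $P^{-1}$. Thus (3.4) is equivalent to
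$$Pe_3=e_3+O(1/k),\qquad e_1^TP^{-1}=e_1^T+O(1/k).$$
These are the global relation of [17, §2.8] and its cofactor version. The other sectors are analogous.

## Appendix B. Bilinear estimates

We prove Lemma 2.2 componentwise. Fix nonzero residues $a,b$ with $m=a+b\ne0$. The two factors and the output are scalar functions, measured with the groups $U_a$, $U_b$ and $U_m$, where $U_m(t)=e^{\mathrm itc_m\partial_x^2}$. Functions with a $\mathcal V$ norm are set to zero outside $[t_0,t_0+\tau)$.

**Linear estimates.** We use two known facts. For right-continuous $u$,
$$\|u\|_{L^8_tL^4_x}+\|u\|_{L^4_tL^\infty_x}\lesssim\|u\|_{\mathcal V}.\tag{B.1}$$
This is the Strichartz estimate combined with the embedding $V^2_{-,rc}\subset U^p$ for $p>2$ [13, Corollary 2.6]; see [15, §2]. The local smoothing estimate [16] is
$$\sup_x\big\||\partial_x|^{1/2}U_m(t)\varphi\big\|_{L^2_t}\lesssim\|\varphi\|_{L^2}.\tag{B.2}$$

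Fix $\theta\in\mathcal S(\mathbb R)$ with $\int\theta=1$ and $\operatorname{supp}\hat\theta\subset[-1,1]$. Put $\theta_L(s)=L\theta(Ls)$ and
$$\Pi_Lu(t)=\int\theta_L(s)\,U_m(s)u(t-s)\,ds,$$
with the same definition for the other two groups. If $\lambda$ is dual to $t$, the space-time Fourier transform of $\Pi_Lu$ is supported where the *modulation* $\lambda+c_m\xi^2$ has modulus at most $L$. We have
$$\|u-\Pi_Lu\|_{L^2_{t,x}}\lesssim L^{-1/2}\|u\|_{\mathcal V},\tag{B.3}$$
$$\|u\|_{L^4_{t,x}}+\|\Pi_Lu\|_{L^4_{t,x}}\lesssim\tau^{1/8}\|u\|_{\mathcal V},\qquad\|u\|_{L^2_{t,x}}+\|\Pi_Lu\|_{L^2_{t,x}}\lesssim\tau^{1/2}\|u\|_{\mathcal V}.\tag{B.4}$$
For (B.3), split the time axis into intervals of length $|s|$ to get $\|u-U_m(s)u(\cdot-s)\|^2_{L^2_{t,x}}\lesssim|s|\,\|u\|^2_{\mathcal V}$. For (B.4), use (B.1) and Hölder's inequality. Each translate $U_m(s)u(\cdot-s)$ lives on an interval of length $\tau$, where it has the same norm as $u$.

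**Duality.** The definition of the $\mathcal V$ norm and duality in $\ell^2(L^2)$ give
$$\|P_K\mathcal D\partial_xw\|_{\mathcal V}\le2\sup_\phi\Big|\iint w\,\bar\phi_x\,dx\,dt\Big|.$$
The supremum is over $\phi=\sum_n1_{[s_{n-1},s_n)}(t)U_m(t)\varphi_n$ with $\varphi_n=P_K\varphi_n$ and $\sum_n\|\varphi_n\|_{L^2}^2\le1$. By (B.2), such functions satisfy
$$\|\phi_x\|_{\mathcal V}\lesssim K,\qquad\|\phi_x\|_{L^\infty_xL^2_t}\lesssim K^{1/2}.\tag{B.5}$$
In both estimates $w\in C_tL^1_x$, so each $P_K\mathcal D\partial_xw$ is continuous in $L^2$. Continuity of the sum follows once (2.2) is shown to be finite.

**Proof of (2.4).** The quadratic form
$$\mathcal R(\xi_1,\xi_2)=c_a\xi_1^2+c_b\xi_2^2-c_m(\xi_1+\xi_2)^2$$
has determinant $c_ac_b-c_{a+b}(c_a+c_b)=1$, by the addition formula for the cotangent. It is therefore definite, and $|\mathcal R|\gtrsim\xi_1^2+\xi_2^2$.

Decompose
$$uv=\sum_H\big(P_Hu\,P_{\le H}v+P_{<H}u\,P_Hv\big)$$
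over dyadic $H$. Only $H>K/4$ contributes to the pairing with $\phi_x$. The two sums are treated alike, so we consider the first.

Let $H\ge2$ and $L=\delta H^2$, where $\delta>0$ is small depending only on $N$. The modulations of the two factors, minus that of $\phi$, add up to $\mathcal R$, and $|\mathcal R|\gtrsim H^2$. Hence the integral vanishes if $\Pi_L$ is applied to all three functions. In each remaining term, one function carries $1-\Pi_L$. We estimate that function by (B.3) and the other two in $L^4$ by (B.4). This gives
$$\Big|\iint P_Hu\,P_{\le H}v\,\bar\phi_x\,dx\,dt\Big|\lesssim\tau^{1/4}\frac KH\|P_Hu\|_{\mathcal V}\|v\|_{\mathcal V}.$$
For $H=1$ the same bound follows directly from (B.4). The kernel $(K/H)1_{H>K/4}$ is bounded on $\ell^2$ by Young's inequality, which proves (2.4).

**Proof of (2.5).** Normalize $\|\gamma\|_{C^1}=1$, and extend $\gamma$ by constants to a Lipschitz function on $\mathbb R$. For $K=1$, the integral $\iint\chi\gamma v\bar\phi_x$ is $O(\tau\|v\|_{\mathcal V})$ by (B.4).

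For $K\ge2$, put $\chi^\flat=\theta_{\delta K}*\chi$ and $\gamma^\flat=\theta_{\delta K^2}*\gamma$, where $\delta\le\frac14$ is small depending only on $N$. These functions are bounded uniformly in $K$. Since $\chi$ has bounded variation and $\gamma$ is Lipschitz,
$$\|\chi-\chi^\flat\|_{L^1}\lesssim K^{-1},\qquad\|\gamma-\gamma^\flat\|_{L^\infty}\lesssim K^{-2}.$$
We split
$$\chi\gamma=(\chi-\chi^\flat)\gamma+\chi^\flat(\gamma-\gamma^\flat)+\chi^\flat\gamma^\flat.$$

The first term contains the jump. By (B.1) and (B.5), its contribution is bounded by a constant times
$$\|\chi-\chi^\flat\|_{L^1}\|v\|_{L^2_tL^\infty_x}\|\phi_x\|_{L^\infty_xL^2_t}\lesssim K^{-1/2}\tau^{1/4}\|v\|_{\mathcal V}.$$

In the other two terms we may replace $v$ by $v_K=(P_{K/2}+P_K+P_{2K})v$. By (B.4), the second term contributes $O(K^{-1}\tau\|v_K\|_{\mathcal V})$.

In the third term, the modulations of $v_K$ and $\phi$ differ by $(c_b-c_m)\xi^2+O(\delta K^2)$, where $|\xi|>K/2$. We have $c_b\ne c_m$ because $a\neq0$. With $L=\delta K^2$, the integral therefore vanishes if $\Pi_L$ is applied to both functions. By (B.3)–(B.5), what remains is $O(\tau^{1/2}\|v_K\|_{\mathcal V})$.

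Summing the squares of these bounds over $K$ proves (2.5). $\square$
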